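# A short proof of the Haugland–Sandøy characterization of higher Koszul Frobenius algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haugland and Sandøy proved that a graded Frobenius algebra of highest degree $a$ is $n$-$T$-Koszul if and only if a certain object of its stable category is tilting with $(na-1)$-representation infinite endomorphism algebra. We give a short proof that uses no dg categories and constructs no derived equivalence. Both implications come from one chain of equivalent conditions. The same lemmas prove the representation finite analogue, and show that the minimality hypothesis in that analogue is redundant.

## 1. Introduction

### Setting

Let $k$ be any field and $D=\operatorname{Hom}_k(-,k)$. Algebras and modules are finite dimensional, and modules are right modules unless stated otherwise. The graded shift is $M\langle j\rangle_i=M_{i-j}$. We fix the following data.

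- A graded Frobenius algebra $\Lambda=\Lambda_0\oplus\dots\oplus\Lambda_a$ of highest degree $a\ge1$, with Nakayama automorphism $\mu$. Thus $D\Lambda\cong\Lambda_\mu\langle-a\rangle$ as graded bimodules. We assume that $A=\Lambda_0$ has finite global dimension.
- A tilting $A$-module $T$. Thus $\operatorname{Ext}^{>0}_A(T,T)=0$, and $A$ has a finite coresolution by modules in $\operatorname{add}T$. We view $T$ as a graded $\Lambda$-module concentrated in degree $0$, and assume $T_\mu\cong T$.
- An integer $n\ge1$. We put $d=na-1$.

Let $\mathcal C=\underline{\operatorname{gr}}\,\Lambda$ be the stable category of graded modules. It is a Krull–Schmidt triangulated category with suspension $[1]=\Omega^{-1}$. Undecorated $\operatorname{Hom}$ and $\operatorname{End}$ refer to $\mathcal C$. Put
$$F=\langle1\rangle[n],\qquad U=\bigoplus_{s=0}^{a-1}F^sT=\bigoplus_{s=0}^{a-1}\Omega^{-ns}T\langle s\rangle,\qquad B=\operatorname{End}(U).$$

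The algebra $\Lambda$ is *$n$-$T$-Koszul* if $\operatorname{Ext}^i_{\operatorname{gr}\Lambda}(T,T\langle j\rangle)=0$ whenever $i\ne nj$. The object $U$ is *tilting* if $\operatorname{Hom}(U,U[i])=0$ for $i\neq0$ and $\operatorname{thick}U=\mathcal C$.

When $B$ has finite global dimension, we write
$$\nu_d^{-1}=\mathbf R\!\operatorname{Hom}_{B^{\mathrm{op}}}(D-,B)[d]$$
for the shifted inverse Nakayama functor of $\mathcal D^b(\operatorname{mod}B)$. We say that a complex *is a module* if its cohomology is concentrated in degree $0$. Following [HIO], $B$ is *$d$-representation infinite* if $\operatorname{gldim}B\le d$ and $\nu_d^{-m}B$ is a module for all $m\ge0$.

**Theorem A** ([HS, Theorem 1]). *The algebra $\Lambda$ is $n$-$T$-Koszul if and only if $U$ is tilting and $B$ is $d$-representation infinite.*

The terms in the companion theorem are recalled in Section 3.

**Theorem B.** *The following are equivalent.*

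1. *$\Lambda$ is minimally almost $n$-$T$-Koszul.*
2. *$\Lambda$ is almost $n$-$T$-Koszul.*
3. *$U$ is tilting and $B$ is $d$-representation finite.*

### Previous work

Theorem A and the equivalence of conditions 1 and 3 in Theorem B are due to Haugland and Sandøy [HS, Theorems 1 and 3]. They assume that $k$ is algebraically closed and that $A$ and $T$ are basic. I know of no other proof in this generality.

For classical Koszul algebras, versions of the forward implication of Theorem A appear in work of Minamoto and Mori [MM], on the Koszul dual side, and of Gélinas [G, Proposition 4.2.4]. Tilting objects in $\mathcal C$ were studied by Yamaura [Y] and by Mori and Ueyama [MU].

### What is new

1. **No Morita theory is needed.** The proof in [HS] constructs an equivalence $\mathcal C\simeq\mathcal D^b(\operatorname{mod}B)$ by Keller's theorem on dg categories [K], and then uses uniqueness of Serre functors. We replace both steps by one induction on projective dimension (Lemma 3). We also avoid the description of $\mathcal C$ as a Verdier quotient.
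2. **There is no case analysis in the proof of Theorem A.** In [HS], an eight-part lemma on degrees of socles, tops and syzygies is applied case by case in each implication. Here one observation about a complete resolution (Lemma 1) makes every step reversible. Rigidity of $U$ and both implications are obtained together.
3. **Theorem B has a short proof and a stronger statement.** We need none of the permutations and periodicity data of [HS, Section 6]. To my knowledge, the equivalence with condition 2 is new.

Two ideas are retained from [HS]: the comparison of $F^a$ with the Serre functor, and the filtration and triangularity arguments of Lemma 2. They are proved here in full, and no result of [HS] is used. A model for the final computation is the treatment of projective space in [HIO, Example 2.15].

Apart from basic properties of stable categories, the proof of Theorem A quotes only two classical facts.

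- **(F1)** The endomorphism algebra of a tilting module over an algebra of finite global dimension has finite global dimension ([Mi]; [Ha, Chapter III]).
- **(F2)** A triangular matrix algebra has finite global dimension if its diagonal algebras do [FGR, Corollary 4.21].

## 2. Proof of Theorem A

Given a graded module $M$, splice a projective resolution $\cdots\to P^{-1}\to P^0\to M$ with an injective resolution $M\to P^1\to P^2\to\cdots$. The resulting complete resolution $P$ computes stable morphisms:
$$\operatorname{Hom}(M,N[i])=H^i\operatorname{Hom}_{\operatorname{gr}\Lambda}(P,N).$$
Taking $H^0$ in the isomorphism $D\operatorname{Hom}_{\operatorname{gr}\Lambda}(P,N)\cong\operatorname{Hom}_{\operatorname{gr}\Lambda}(N,P\otimes_\Lambda D\Lambda)$ gives the usual Auslander–Reiten formula, natural in both variables:
$$D\operatorname{Hom}(M,N)\cong\operatorname{Hom}(N,SM),\qquad SM=M_\mu\langle-a\rangle[-1].\tag{1}$$

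**Lemma 1.** *Let $M$ and $N$ be concentrated in degree $0$.*

(a) *For $i\ge0$ we have $\operatorname{Hom}(M,N\langle j\rangle[i])=\operatorname{Ext}^i_{\operatorname{gr}\Lambda}(M,N\langle j\rangle)$.*

(b) *If $\operatorname{Hom}(M,N\langle j\rangle[i])\ne0$, then the three conditions $i\ge0$, $\ j\ge0$ and $j>-a$ are equivalent.*

*Proof.* We may take each $P^p$ with $p\le0$ to be a sum of modules $\Lambda\langle s\rangle$ with $s\ge0$. Dually, we may take each $P^p$ with $p>0$ to be a sum of modules $(D\Lambda)\langle s\rangle\cong\Lambda\langle s-a\rangle$ with $s\le0$.

Now $\operatorname{Hom}_{\operatorname{gr}\Lambda}(\Lambda\langle s\rangle,N\langle j\rangle)=0$ unless $s=j$. So the complex $\operatorname{Hom}_{\operatorname{gr}\Lambda}(P,N\langle j\rangle)$ lives in degrees $i\ge0$ if $j\ge0$, lives in degrees $i<0$ if $j\le-a$, and is zero otherwise. This proves (b). In particular its differential from degree $-1$ to degree $0$ vanishes, which proves (a). ∎

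**Lemma 2.** *We have $\operatorname{thick}U=\mathcal C$ and $\operatorname{gldim}B<\infty$.*

*Proof.* Call an integer $j$ *good* if $\operatorname{thick}U$ contains all modules concentrated in degree $j$. Every $A$-module has finite projective and injective resolutions, and $A$ has a finite coresolution in $\operatorname{add}T$. So $j$ is good as soon as $\operatorname{thick}U$ contains one of $A\langle j\rangle$, $(DA)\langle j\rangle$ or $T\langle j\rangle$. In particular $0,\dots,a-1$ are good.

The module $\Lambda\langle j\rangle$ is zero in $\mathcal C$. It is filtered by its components in degrees $j,\dots,j+a$, and the two extreme components are $A\langle j\rangle$ and $(DA)\langle j+a\rangle$. Hence, if the integers strictly between $j$ and $j+a$ are good, then $j$ is good if and only if $j+a$ is. So all integers are good. Since every module is filtered by its components, $\operatorname{thick}U=\mathcal C$.

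By Lemma 1, $\operatorname{Hom}(F^sT,F^tT)=0$ for $0\le t<s<a$, and $\operatorname{End}(F^sT)\cong\operatorname{End}_A(T)$. So $B$ is triangular, and (F1) and (F2) apply. ∎

We note a standard consequence of finite global dimension:
$$\text{if } H^{i}(\nu_d^{-1}B)=0\text{ for all } i>0,\text{ then }\operatorname{gldim}B\le d.\tag{2}$$
Indeed, let $g=\operatorname{gldim}B$. The functor $\operatorname{Ext}^g_{B^{\mathrm{op}}}(-,-)$ is nonzero and right exact in each variable. Embedding the first argument in an injective and covering the second by a projective shows that $H^{g-d}(\nu_d^{-1}B)=\operatorname{Ext}^g_{B^{\mathrm{op}}}(DB,B)$ is nonzero.

For $Y\in\mathcal C$, consider the $B$-modules $h^iY=\operatorname{Hom}(U,Y[i])$. Call $Y$ **pure** if $h^iY=0$ for all $i\neq0$. By Lemma 2, $U$ is tilting if and only if it is pure. Put $G=S^{-1}[d]$. Since $d+1=na$, we have
$$GY\cong(F^aY)_{\mu^{-1}}.\tag{3}$$

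**Lemma 3.** *Suppose that $U$ and $Y$ are pure.*

(a) *The $B$-module $h^0Y$ is injective if and only if $Y\in\operatorname{add}SU$.*

(b) *For all $i\in\mathbb Z$ we have $h^i(GY)\cong H^i(\nu_d^{-1}h^0Y)$ as $B$-modules.*

*Proof.* Write $X^*$ for the left $B$-module $\operatorname{Hom}(X,U)$. Call $X$ *copure* if $\operatorname{Hom}(X,U[i])=0$ for $i\ne0$. By (1), the object $X=S^{-1}Y$ is copure and $X^*\cong Dh^0Y$. So it suffices to prove the following for every copure $X$.

(a′) $X^*$ is projective if and only if $X\in\operatorname{add}U$.

(b′) $h^iX\cong E^i(X):=\operatorname{Ext}^i_{B^{\mathrm{op}}}(X^*,B)$ for all $i\in\mathbb Z$, and for $i=0$ the natural map $f\mapsto f^*$ is such an isomorphism.

Suppose that $X^*$ is projective. Then there is an isomorphism $V^*\to X^*$ with $V\in\operatorname{add}U$. By Yoneda's lemma it is induced by a morphism $f\colon X\to V$. The map $\operatorname{Hom}(f,U[i])$ is bijective for every $i$, and $\operatorname{thick}U=\mathcal C$, so $f$ is an isomorphism. This proves (a′), the converse being clear.

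We prove (b′) by induction on the projective dimension of $X^*$, which is finite by Lemma 2. If $X^*$ is projective, then $X\in\operatorname{add}U$ and the claim is clear. Otherwise choose a triangle
$$X\to V\to X'\to X[1]$$
with $V\in\operatorname{add}U$ and $V^*\to X^*$ surjective. Then $X'$ is copure and $0\to X'^*\to V^*\to X^*\to0$ is exact. So (b′) holds for $V$ and $X'$, and in particular $h^{-1}X'=0$. We obtain a commutative diagram of $B$-modules with exact rows:
$$
\begin{array}{ccccccccccc}
0&\to&h^0X&\to&h^0V&\to&h^0X'&\to&h^1X&\to&0\\
&&\downarrow&&\downarrow{\scriptstyle\cong}&&\downarrow{\scriptstyle\cong}\\
0&\to&E^0(X)&\to&E^0(V)&\to&E^0(X')&\to&E^1(X)&\to&0.
\end{array}
$$
This gives (b′) for $i=0,1$. For every other $i$ we have $h^iX\cong h^{i-1}X'\cong E^{i-1}(X')\cong E^i(X)$, all terms being zero when $i<0$. ∎

Iterating (b) gives the following whenever $U$ is pure:
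$$\text{if } Y,GY,\dots,G^{m-1}Y\text{ are pure, then } h^i(G^mY)\cong H^i(\nu_d^{-m}h^0Y)\text{ for all } i.\tag{4}$$
So, for pure $Y$, the objects $G^mY$ remain pure exactly as long as the complexes $\nu_d^{-m}h^0Y$ remain modules.

**Proof of Theorem A.** We have
$$
\begin{aligned}
\Lambda\text{ is $n$-$T$-Koszul}
&\iff \operatorname{Hom}(T,T\langle j\rangle[i])=0\text{ for all } j>-a\text{ and } i\ne nj\\
&\iff F^jT\text{ is pure for all } j\ge0\\
&\iff G^mU\text{ is pure for all } m\ge0\\
&\iff U\text{ is tilting and }\nu_d^{-m}B\text{ is a module for all } m\ge0.
\end{aligned}
$$
The first equivalence is Lemma 1. The second follows by taking $X=T$ in the identity
$$h^l(F^jX)=\bigoplus_{s=0}^{a-1}\operatorname{Hom}\bigl(T,X\langle j-s\rangle[n(j-s)+l]\bigr).\tag{5}$$
The third holds because (3) and $T_\mu\cong T$ give $G^mU\cong\bigoplus_{s=0}^{a-1}F^{am+s}T$. The fourth is Lemma 2 together with (4) for $Y=U$. Finally, the last condition implies $\operatorname{gldim}B\le d$ by (2). ∎

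## 3. Proof of Theorem B

We recall [HS, Definitions 6.2 and 6.3], writing their parameters as $\ell=nr+1$ and $g=r+a$. The algebra $\Lambda$ is *almost $n$-$T$-Koszul* if for each indecomposable summand $X$ of $T$ there is an integer $r\ge0$ such that:

- **(K1)** $X[nr+1]\cong T'\langle-r-a\rangle$ for some $T'\in\operatorname{add}T$.
- **(K2)** $\operatorname{Ext}^i_{\operatorname{gr}\Lambda}(T,X\langle j\rangle)=0$ whenever $0\le i\le nr$ and $i\ne nj$.

It is *minimally* almost $n$-$T$-Koszul if the integers $r$ can be chosen so that, in addition:

- **(K3)** $X\langle j\rangle[i]\notin\operatorname{add}T$ for all $0<i\le nr$ and $j\in\mathbb Z$.

We read these conditions in $\mathcal C$. This agrees with the use of minimal cosyzygies in [HS], because $T$ has no nonzero projective summand by Lemma 1(a).

For $d\geq1$, the algebra $B$ is *$d$-representation finite* if $\operatorname{gldim}B\le d$ and $B$ has a $d$-cluster tilting module. For $d=0$ the term means semisimple. As in [HS], we work with the following standard criterion, which is trivial for $d=0$ ([IO, Theorem 3.1]; [HIO, Propositions 2.3 and 2.6]).

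- **(F3)** Suppose $\operatorname{gldim}B\le d$. Then $B$ is $d$-representation finite if and only if, for each indecomposable projective $P$, some $\nu_d^{-m}P$ with $m\ge0$ is an injective module. In that case $\nu_d^{-t}P$ is a module for $0\le t\le m$.

Below, $X$ always denotes an indecomposable summand of $T$.

**Step 1.** *For given $X$ and $r\geq 0$, conditions (K1) and (K2) together are equivalent to:*

> **(P)** $F^rX\in\operatorname{add}ST$, and $F^jX$ is pure for $0\le j<r+a$.

Since $ST\cong T\langle-a\rangle[-1]$, condition (K1) says exactly that $F^rX\in\operatorname{add}ST$. Assume this. Then
$$\operatorname{Hom}(T,X\langle j\rangle[i])\cong\operatorname{Hom}(T,T'\langle j-r-a\rangle[i-nr-1]).$$
If this group is nonzero, Lemma 1(b), applied to each side, gives
$$0\le i\le nr\iff -a<j<r+a.$$
So (K2) says that the group vanishes whenever $-a<j<r+a$ and $i\ne nj$. By (5), this is the purity statement in (P).

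**Step 2.** *Condition 3 of Theorem B is equivalent to:*

> **(Q)** For each $X$ and each $0\le s<a$, there is $m\ge0$ such that $F^sX,F^{s+a}X,\dots,F^{s+ma}X$ are pure and the last of them lies in $\operatorname{add}SU$.

Both conditions imply that $U$ is pure, so assume this. Twisting by $\mu$ fixes $U$ up to isomorphism, so it preserves purity and $\operatorname{add}SU$. By (3), we may therefore replace the sequence in (Q) by $Y,GY,\dots,G^mY$, where $Y=F^sX$.

The modules $P=h^0Y$ are the indecomposable projective $B$-modules. By (4) and Lemma 3(a), condition (Q) says that each sequence $P,\nu_d^{-1}P,\dots$ reaches an injective module, and consists of modules up to that point.

By (F3), this holds if $B$ is $d$-representation finite. Conversely, if it holds, then each $\nu_d^{-1}P$ is a module or, when $P$ is injective, lies in $\operatorname{add}B[d]$. So $\operatorname{gldim}B\le d$ by (2), and (F3) applies.

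**Step 3.** *Condition (Q) holds if and only if each $X$ satisfies (P) for some $r\geq0$.*

Under (P), we have $F^jX\in\operatorname{add}SU$ for $r\le j<r+a$. These $j$ meet every residue class modulo $a$, so (Q) follows.

Conversely, assume (Q), and let $r\ge0$ be least with $F^rX\in\operatorname{add}SU$. By (Q), the object $F^jX$ is pure for $0\le j\le r$. As $F^rX$ is indecomposable, it lies in $\operatorname{add}SF^sT$ for some $0\le s<a$. Then $F^{r-s}X\in\operatorname{add}ST$, so $\operatorname{Hom}(T,F^{r-s}X)\ne0$ by (1). Since $r-s>-a$, Lemma 1(b) gives $r-s\ge0$. The choice of $r$ now forces $s=0$.

Thus $F^rX\in\operatorname{add}ST$. The objects $F^jX$ with $r\le j<r+a$ then lie in $\operatorname{add}SU$, and they are pure by (1) because $U$ is pure. This proves (P).

Steps 1–3 show that conditions 2 and 3 of Theorem B are equivalent. Condition 1 trivially implies condition 2.

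**Step 4.** *Condition 2 implies condition 1.*

If $d=0$, then $B$ is semisimple by condition 3. So $X\in\operatorname{add}SU$ by Lemma 3(a). Step 3 then produces $r=0$, and (K3) is vacuous.

Let $d>0$, and let $r$ satisfy (K1) and (K2). Suppose that $X\langle j\rangle[i]\in\operatorname{add}T$ with $0<i\le nr$. Then $\operatorname{Ext}^i_{\operatorname{gr}\Lambda}(T,X\langle j\rangle)\neq0$, so (K2) gives $i=nj$. Hence $0<j\le r$ and $F^{j-1}X\in\operatorname{add}F^{-1}T$.

Since $F^{-1}T[d]\cong SF^{a-1}T$, the nonzero object $F^{j-1}X[d]$ lies in $\operatorname{add}SU$. By (1) we get $h^d(F^{j-1}X)\ne0$, which contradicts (P). So (K3) holds. ∎

## References

[FGR] R. M. Fossum, P. A. Griffith, I. Reiten, *Trivial extensions of abelian categories*, Lecture Notes in Math. 456, Springer, 1975.

[G] V. Gélinas, *Contributions to the stable derived categories of Gorenstein rings*, PhD thesis, University of Toronto, 2018; arXiv:2610.32074.

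[Ha] D. Happel, *Triangulated categories in the representation theory of finite dimensional algebras*, London Math. Soc. Lecture Note Ser. 119, Cambridge University Press, 1988.

[HIO] M. Herschend, O. Iyama, S. Oppermann, *$n$-representation infinite algebras*, Adv. Math. 252 (2014), 292–342.

[HS] J. Haugland, M. H. Sandøy, *Higher Koszul duality and connections with $n$-hereditary algebras*, arXiv:2101.12743.

[IO] O. Iyama, S. Oppermann, *Stable categories of higher preprojective algebras*, Adv. Math. 244 (2013), 23–68.

[K] B. Keller, *On differential graded categories*, International Congress of Mathematicians, Vol. II, Eur. Math. Soc., 2006, 151–190.

[Mi] Y. Miyashita, *Tilting modules of finite projective dimension*, Math. Z. 193 (1986), 113–146.

[MM] H. Minamoto, I. Mori, *The structure of AS-Gorenstein algebras*, Adv. Math. 226 (2011), 4061–4095.

[MU] I. Mori, K. Ueyama, *Stable categories of graded maximal Cohen–Macaulay modules over noncommutative quotient singularities*, Adv. Math. 297 (2016), 54–92.

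[Y] K. Yamaura, *Realizing stable categories as derived categories*, Adv. Math. 248 (2013), 784–819.
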